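\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\title{On the second Hardy--Littlewood conjecture\\ for sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11N25, 11N35, 11N37}}

\begin{abstract}
\noindent Let $B(x)$ count the sums of two squares up to $x$. We prove that
$B(x+y)\le B(x)+B(y)+O(y^{2/3})$ uniformly in $x$, so that no interval beats the
initial one in any term of Landau's expansion. To this end we determine, with an
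error of essentially square root size, how many integers of an interval can
survive the removal of one class modulo each prime $p\equiv3\pmod 4$.
\end{abstract}

\section{Introduction}
In 1923 Hardy and Littlewood \cite{HL} considered whether an interval of length
$y$ can hold more primes than the first such interval. The assertion that it
cannot, $\pi(x+y)\le\pi(x)+\pi(y)$, became known as their second conjecture.
Montgomery and Vaughan \cite{MV} proved it with $2\pi(y)$ in place of $\pi(y)$;
see \cite{RS} for a refinement. Hensley and Richards \cite{HR}, however,
constructed admissible sets that exceed $\pi(y)$ by
$(\log2-o(1))y/\log^2y$. So the conjecture is expected to fail in the second
order term.

We study the same question for $B(x)$, the number of positive integers $n\le x$
of the form $u^2+v^2$. Landau's method \cite{La} gives, for every $r\ge 2$,
\begin{equation}\label{landau}
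B(y)={Ky\over\sqrt{\log y}}\Big(1+{C_2\over\log y}+\cdots+{C_r\over\log^{r-1}y}
+O\Big({1\over\log^ry}\Big)\Big),
\end{equation}
with $K=0.764\cdots$ and, as Shanks \cite{Sh} computed, $C_2=0.5819\cdots$.
Iwaniec's half dimensional sieve \cite{Iw} yields
$B(x+y)-B(x)\le(1+o(1))B(y)$ uniformly in $x$. This leaves open the question
raised by the work of Hensley and Richards: can some interval beat the initial
one in the second, or in a later, term of (\ref{landau})? We know of no earlier
uniform bound that reaches the constant $C_2$. The trivial estimate for the sieve
remainders is already of order $y/\log^{3/2}y$. Moreover, sums of two squares are
known to be irregularly distributed in short intervals \cite{BW}.

We show that the answer is negative, with a power saving. By Theorem \ref{main},
\begin{equation}\label{result}
B(x+y)\le B(x)+B(y)+O(y^{2/3})\qquad(x\ge0,\ y\ge1),
\end{equation}
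with an absolute implied constant. This is deduced from Theorem \ref{sieve}, which
solves the extremal problem for sifting an interval by the primes
$p\equiv3\pmod4$. (For the corresponding problem with all primes, see \cite{Gr}.)

The proof compares second order terms twice. In Sections \ref{rosser} and
\ref{remainder} we raise the level of Rosser's sieve slightly above the length of
the interval, which lowers the second order term. The remainders still cancel,
unless many of the sifted classes come from a single rational number of small
height. In Sections \ref{large}--\ref{exceptional} we show that an extremal
interval then behaves like a progression of integers $m\equiv1\pmod 4$ of size
$y^{1+o(1)}$, and that every prime whose class deviates from this pattern causes a
net loss. Section \ref{compare} compares these progressions with the initial one.

The determinant in Lemma \ref{inverse} is the simplest case of the method of
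Helfgott and Venkatesh \cite{HV} and Walsh \cite{Wa} for inverse sieve problems.
The idea that biased remainders in an interval force the sifted classes to agree
with a rational number occurs, as we recall it, in OpenAI's work \cite{OA} on
Jacobsthal's function. No result of these three papers is used. We do use the
Riemann hypothesis for Dirichlet $L$-functions, established in November 2026 and
quoted as Theorem \ref{grh}.

\section{Some known results and a lemma}
Let $\cP$ be the set of primes $p\equiv3\pmod4$, and $P(z)$ the product of those
below $z$. Let $\cG$ be the set of positive integers all of whose prime factors
are $\equiv1\pmod4$. The letter $g$ always denotes an element of $\cG$. We write
$G(x)$, $G_c(x)$ and $G(x;k,b)$ for the number of $g\le x$ that are, respectively,
unrestricted, coprime to $c$, and $\equiv b\pmod k$. The number $\epsilon>0$ is
arbitrarily small.

\begin{Thm}\label{grh} {\rm (Alp\"oge, with Claude; see \cite[Theorem 1.1]{Ba},
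\cite{Li}).} No Dirichlet $L$-function has a zero with ${\rm Re}\,s>1/2$.
\end{Thm}
We need two classical consequences. For $\chi$ modulo $k$ one has
$L(s,\chi)\ll(k|s|)^\epsilon$ in ${\rm Re}\,s\ge1/2+\epsilon$, away from the pole.
Also $\pi(x;k,b)={\rm Li}(x)/\varphi(k)+O(\sqrt x\log kx)$ for $(b,k)=1$.

\begin{Thm}\label{lower} {\rm \cite{Iw}, \cite[Theorem 11.13]{FI}.}
Consider finitely many objects with non-negative weights, and a condition on them
for each prime of some set. Suppose that for squarefree $h$ composed of these
primes, the objects satisfying the conditions at all $p|h$ have weight
$X\nu(h)+r_h$. Here $\nu$ is multiplicative, $0\le\nu(p)<1$, and
$$\prod_{w\le p<z}(1-\nu(p))^{-1}\le\Big({\log z\over\log w}\Big)^{\alpha}
\Big(1+{C\over\log w}\Big)\qquad(2\le w<z).$$
There is a number $\beta(\alpha)$, with $\beta(1/2)=1$, such that for fixed
$s>\beta(\alpha)$ and large $z$ the objects satisfying no condition with $p<z$
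have weight at least
$$c(\alpha,s)X\prod_{p<z}(1-\nu(p))-\sum_{h<z^s}|r_h|,\qquad c(\alpha,s)>0.$$
\end{Thm}
By the {\it upper bound sieve} we mean the following standard fact. Among $T$
consecutive integers, $O(T\prod_{p\in{\cal Q},\,p\le T}(1-1/p))$ avoid one given
class modulo each prime of a set $\cal Q$.

\begin{Thm}\label{tolev} {\rm \cite{To}.} Let $r_2(n)$ be the number of
representations of $n$ as a sum of two squares, and $N(k,b)$ the number of
solutions of $u^2+v^2\equiv b\pmod k$. Then
$$\sum_{n\le x\atop n\equiv b\,({\rm mod}\,k)}r_2(n)={\pi N(k,b)\over k^2}x+
O\big((k^{1/2}+x^{1/3})(b,k)^{1/2}(kx)^\epsilon\big).$$
\end{Thm}

For a character $\chi$ modulo $k$, where $4|k$, put
$T(s,\chi)=\sum_g\chi(g)g^{-s}$. A comparison of Euler factors gives
\begin{equation}\label{factor}
T(s,\chi)^2=L(s,\chi)L(s,\chi\chi_{-4})\prod_{p\in\cP}(1-\chi(p)^2p^{-2s}).
\end{equation}
Call $\chi$ {\it regular} if neither $\chi$ nor $\chi\chi_{-4}$ is principal.
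Write $T(s)$ in the case of the principal character modulo $4$. With both
products taken over the primes $p|c$, $p\equiv1\pmod4$, put
$$\Pi_c=\prod\Big(1-{1\over p}\Big),\qquad
\rho_c(t)={1\over\pi}\int_{1/2}^1|T(\sigma)|\prod(1-p^{-\sigma})\,
t^{\sigma-1}d\sigma .$$
Finally put $\rho=\rho_1$, $M(x)=\int_0^x\rho(t)dt$ and $\kappa=1/(4K)$.

\begin{Lem}\label{G}
{\rm (a)} For regular $\chi$, $T(s,\chi)$ is holomorphic and
$O((k|s|)^\epsilon)$ in ${\rm Re}\,s\ge1/2+\epsilon$.\\
{\rm (b)} If $x\ge1$, $4|k$, $(b,k)=1$ and $b\equiv1\pmod4$, then
$$G(x;k,b)={2G_k(x)\over\varphi(k)}+O(x^{1/2}(kx)^\epsilon),\quad
G_c(x)=\int_0^x\rho_c(t)dt+O(x^{1/2}(cx)^\epsilon).$$
{\rm (c)} The function $\rho_c$ is decreasing and $\rho_c\le\Pi_c\rho$. As
$t\to\infty$ we have $\rho_c(t)\sim\kappa\Pi_c/\sqrt{\log t}$, uniformly for
$c\le t$. For some constant $\kappa_2$,
\begin{equation}\label{second}
M(x)={\kappa x\over\sqrt{\log x}}\Big(1+{\kappa_2\over\log x}
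+O\Big({1\over\log^2x}\Big)\Big).
\end{equation}
\end{Lem}
\pf Part (a) follows from (\ref{factor}) and Theorem \ref{grh}. Orthogonality and
Perron's formula then give the first formula of (b). For the second, move Perron's
integral to ${\rm Re}\,s=1/2+\epsilon$ with a loop around the branch point $s=1$.
The loop gives the main term.

The first two assertions of (c) are clear, since $1-p^{-\sigma}\le1-1/p$.
Expanding $|T(\sigma)|\sqrt{1-\sigma}$ at $\sigma=1$, where its value is
$\kappa\sqrt\pi$, gives (\ref{second}) and $\rho(t)\sim\kappa/\sqrt{\log t}$. The
range $\sigma<1-(\log t)^{-1/2}$ contributes $O(\exp(-\sqrt{\log t}))$ to
$\rho(t)$. In the remaining range $\prod(1-p^{-\sigma})\sim\Pi_c$, because its
logarithmic derivative is $\ll\sum_{p|c}p^{-\sigma}\log p\ll\log\log t$. \qed

\section{Rosser's weights}\label{rosser}
Write a squarefree product of primes of $\cP$ as $d=p_1\cdots p_r$ with
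$p_1>\cdots>p_r$, and put $p(d)=p_r$. Let $\cD(D)$ consist of $1$ and the $d$ with
$p_1\cdots p_{i-1}p_i^2\le D$ for all odd $i\le r$. All its elements are at most
$D$. Let $\cB(D)$ consist of the $d$ with $r$ odd, $d/p(d)\in\cD(D)$ and
$dp(d)>D$.

For a finite set $A$ of integers, let $A_d$ be the set of multiples of $d$ in $A$,
and let $S(A,z)$ count the elements of $A$ coprime to $P(z)$. Iterating
Buchstab's identity gives, for $z>\sqrt D$,
\begin{equation}\label{buchstab}
S(A,z)=\sum_{d\in\cD(D)}\mu(d)|A_d|-\sum_{d\in\cB(D),\ d|P(z)}S(A_d,p(d)).
\end{equation}
In this section and the next, $L=\log D$ is large.

\begin{Lem}\label{calibrate} We have $|\cD(D)|\ll DL^{-3/2}$ and
$$V(D):=\sum_{d\in\cD(D)}{\mu(d)\over d}={4\kappa\over\sqrt L}+O(L^{-3/2}).$$
\end{Lem}
\pf Put $w(n)=\sum_{d|n,\,d\in\cD(D)}\mu(d)$ and let $n>0$, $n\equiv1\pmod4$. By
(\ref{buchstab}) with $A=\{n\}$ and $z$ large, $w(n)\ge1_\cG(n)$. Equality holds if
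$n\le D$. Indeed, if $d\in\cB(D)$ divides $n$, then $n/d<p(d)$ and
$n/d\equiv3\pmod4$, so $n$ has a prime factor in $\cP$ below $p(d)$.

Let $f(u)=1-2u/3$. For $j=1,3$ and $Z\ge1$ put
$$F_j(Z)=\sum_{0<t\le Z,\ t\equiv j\,({\rm mod}\,4)}f(t/Z)-Z/6.$$
Since $f$ is monotonic, $|F_j|\le1$. If $4k-3\le Z<4k+1$, then
$6ZF_1(Z)=6kZ-4k(2k-1)-Z^2$. This is concave in $Z$ and takes the values $10k-9$
and $2k-1$ at the endpoints. Hence $F_1\ge1/30$. If $4k-1\le Z<4k+3$, $k\ge1$, then
$-6ZF_3(Z)=Z^2-6kZ+4k(2k+1)\ge2k+1$, while $-F_3(Z)=Z/6$ for $Z<3$. Hence
$-F_3\ge1/30$.

On $\cD(D)$ we have $\mu(d)=\chi_{-4}(d)$. So, for $Y\ge D$,
$$\sum_{n\le Y,\ n\equiv1\,({\rm mod}\,4)}f(n/Y)w(n)={Y\over6}V(D)
+\theta_Y|\cD(D)|,\qquad{1\over30}\le\theta_Y\le1.$$
By Lemma \ref{G} and partial summation,
$(6/Y)\sum_{g\le Y}f(g/Y)=4\kappa L^{-1/2}+O(L^{-3/2})$ for both $Y=D$ and
$Y=60D$. These two choices give
$$V(D)+{|\cD(D)|\over5D}\le{4\kappa\over\sqrt L}+O(L^{-3/2}),\qquad
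V(D)+{|\cD(D)|\over10D}\ge{4\kappa\over\sqrt L}+O(L^{-3/2}),$$
and both assertions follow. \qed

\begin{Lem}\label{chains} Let $L^{1/300}\le t,\ell\le\sqrt L$. Let
${\cal C}(t,\ell)$ be the set of $n\in\cD(D)$ with $n\ge De^{-\ell}$ that have an
even number of prime factors, all exceeding $e^t$. Then
$$\sum_{n\in{\cal C}(t,\ell)}{1\over n}\ll{\ell^2\log^2L\over\sqrt t\,L^{3/2}}.$$
\end{Lem}
\pf Let $u_1<v_1<\cdots<u_J<v_J$ be the logarithms of the prime factors of $n$.
Put $v_0=t$, $s_0=\ell$ and $s_i=s_{i-1}+u_i+v_i$. The conditions on $n$ imply
\begin{equation}\label{pair}
v_{i-1}<u_i<v_i\le u_i+s_{i-1}\qquad(1\le i\le J)
\end{equation}
and $L\le s_J\le L+\ell$. The $n$ with $J>5\log L$ contribute at most
$\sum_{J>5\log L}(\log L)^{2J}/(2J)!\ll L^{-10}$. Fix $J\le5\log L$.

Below, $u$ and $v$ run over logarithms of primes of $\cP$. By the prime number
theorem modulo $4$, the masses $e^{-u}$ may be replaced by $du/2u$, the error in
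the distribution function being $O(e^{-c\sqrt u})$. Now
$$\int_u^{u+s}{s+u+v\over\sqrt v}{dv\over2v}={s\over\sqrt u},\qquad
\int_\tau^\infty{s\over\sqrt u}{du\over2u}={s\over\sqrt\tau}.$$
Hence, for $\tau\ge L^{1/300}$ and $s\ge1$,
$$\sum_{\tau<u<v\le u+s}e^{-u-v}\,{s+u+v\over\sqrt v}\le
\Big(1+{1\over L}\Big){s\over\sqrt\tau}.$$
By induction, the sum of $s_{J-1}v_{J-1}^{-1/2}\prod_{i<J}e^{-u_i-v_i}$ over the
first $J-1$ pairs, subject to (\ref{pair}), is $O(\ell/\sqrt t)$.

It remains to sum $e^{-u-v}$ over the last pair, given $s=s_{J-1}$ and
$\tau=v_{J-1}\le L$. For given $u$, the variable $v>u$ lies in an interval of
length $\ell$ and contributes $O(\ell/u)$. If $s\le L/3$, then $u\ge L/6$ and $u$
lies in an interval of length at most $s$, so the sum is $O(s\ell/L^2)$. If
$s>L/3$, then $\tau\gg L/J$ and the sum is $O(\ell/\tau)$. In both cases it is
$O(s\tau^{-1/2}\ell\sqrt JL^{-3/2})$. Summation over $J$ completes the proof. \qed

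\section{The remainder terms}\label{remainder}
For real $\xi$ and $y\ge1$ put
$$S(\xi,y)=\#\{n:\ \xi<n\le\xi+y/4,\ (n,P(y^{3/5}))=1\}.$$
All estimates will be uniform in $\xi$. Let $\Delta(y)=\exp(\sqrt{\log y})$. A
{\it centre} of $(\xi,y)$ is a reduced fraction $R/c$ such that
\begin{equation}\label{centre}
1\le c\le\Delta(y),\qquad|c\xi-R|\le y\Delta(y),
\end{equation}
and $R$ is divisible by at least $y/\Delta(y)$ positive integers $n\le y$. The
value $R=0$ is allowed. In this section $D=y(\log y)^{1/300}$ and
$\psi(t)=t-[t]-1/2$.

\begin{Lem}\label{inverse} Suppose that $(\xi,y)$ has no centre, and let
$\theta$ be $\xi$ or $\xi+y/4$. Let $X,Q,Q'$ be powers of $2$ with
$$y\exp(-L^{1/4})\le X\le y/2,\qquad L^{100}\le Q\le Q'\le\exp(2L^{1/40}).$$
To each $n$ in a set $\cN$ of integers in $(X,2X]$ attach a set $\cH(n)$ of pairs
$(q,r)$, with $q\in(Q,2Q]$ prime and $r\in(Q',2Q']$ an integer coprime to $q$.
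Suppose that at most $\exp(L^{1/4})$ different sets $\cH(n)$ occur. Then
$$\sum_{n\in\cN}\Big|\sum_{(q,r)\in\cH(n)}\psi\Big({\theta\over nqr}\Big)\Big|
\le(2L^{-1/8}|\cN|+XL^{-10})QQ'.$$
\end{Lem}
\pf Put $\delta=L^{-1/8}$ and $z_n=[\theta/n]$. For $j$ modulo $q$ define
$$\Phi_{n,q}(j)={1\over Q'}\sum_{r:\ (q,r)\in\cH(n)}
\psi\Big({z_n\bar q\over r}+{j\bar r\over q}\Big),$$
where a bar denotes the inverse modulo the denominator. For $j=z_n$ the summand
equals $\psi(z_n/qr)$, which differs from $\psi(\theta/nqr)$ by at most $1/qr$.

For any real $\alpha$, the function $j\mapsto\psi(\alpha+j/q)$ on
$\mathbb Z/q\mathbb Z$ has mean $O(1/q)$, and its $h$th Fourier coefficient is
$O(1/|h|)$ for $0<|h|\le q/2$. Each class modulo $q$ contains $O(Q'/q)$ values of
$r$. By Parseval's identity, the terms of $\Phi_{n,q}$ with a given $h$ therefore
have mean square $O(1/qh^2)$. By the triangle inequality,
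$\sum_j|\Phi_{n,q}(j)|^2\ll\log^2q$. Thus $|\Phi_{n,q}(j)|\ge\delta/3$ for at most
$L$ classes $j$.

Choose $s=[L^{1/3}]$ integers $r_1,\ldots,r_s$ in $(Q',2Q']$ independently and
uniformly. Define $\Phi^*_{n,q}$ like $\Phi_{n,q}$, with the average over
$(Q',2Q']$ replaced by the average over this sample. Call $(n,q)$ {\it accurate} if
$|\Phi^*_{n,q}(j)-\Phi_{n,q}(j)|\le\delta/3$ for all $j$. By Hoeffding's
inequality this fails with probability at most
$4Q\exp(-2s\delta^2/9)\le L^{-20}$. Fix a sample for which at most $XQL^{-20}$
pairs are inaccurate.

The function $\Phi^*_{n,q}$ depends on $n$ only through $\cH(n)$ and $z_n$ modulo
$r_1\cdots r_s$. We call these data the {\it type} of $n$. There are at most
$\exp(L^{2/5})$ types. Call $(n,q)$ {\it large} if it is accurate and
$|\Phi_{n,q}(z_n)|\ge\delta$. Then $z_n$ lies in the set of classes $j$ with
$|\Phi^*_{n,q}(j)|\ge2\delta/3$. This set depends only on $q$ and the type of $n$,
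and it has at most $L$ elements.

Suppose that the asserted inequality fails. Then there are at least $XQL^{-10}$
large pairs. Hence some type has $N\ge XL^{-11}\exp(-L^{2/5})$ members and at
least $NQL^{-11}$ large pairs, since the types violating one of these two
conditions account for at most $2XQL^{-11}$ large pairs. Sort the large pairs of
this type into at most $QL$ cells, according to $q$ and $z_n$ modulo $q$. By
H\"older's inequality there are at least $N^3QL^{-35}$ quadruples
$(q,n_1,n_2,n_3)$, with the $n_i$ of this type, such that
$z_{n_1}\equiv z_{n_2}\equiv z_{n_3}\pmod q$.

Put $w_n=[\theta]-nz_n$, so that $0\le w_n<n$. For such a quadruple the three
points $(n_i,w_{n_i})$ lie on a line modulo $q$. So $q$ divides the determinant
with rows $(1,n_i,w_{n_i})$. This determinant has absolute value at most $D^2$. If
it is not zero, it therefore has at most $3L$ prime factors. As $Q\ge L^{100}$, it
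vanishes for at least $N^3L^{-36}$ triples. At most $N^2$ triples have $n_1=n_2$.
So some line contains
$$N'\ge NL^{-37}\ge y\exp(-2L^{2/5})$$
of the points $(n,w_n)$.

Write this line as $cw=a+bn$, with integers $a,b,c$, $c\ge1$ and $(b,c)=1$. Its
integer points differ by multiples of $(c,b)$. Hence
$c,|b|\ll X/N'\ll\exp(2L^{2/5})$, and $a\ll y\exp(2L^{2/5})$. The integer
$R=c[\theta]-a$ equals $n(cz_n+b)$ for each of the $N'$ values of $n$. After $R/c$
is reduced to lowest terms, its numerator still has at least $N'/c$ divisors up to
$y$. Since $|c\xi-R|\le|a|+c+cy/4$, we have found a centre, a contradiction. \qed

\begin{Lem}\label{deficit} If $y$ is large and $(\xi,y)$ has no centre, then
$$G(y)-S(\xi,y)\gg{y\log\log y\over(\log y)^{3/2}}.$$
\end{Lem}
\pf Our interval contains $y/4d+\psi(\xi/d)-\psi((\xi+y/4)/d)$ multiples of $d$.
By Lemmas \ref{G} and \ref{calibrate},
$${y\over4}V(D)=G(y)-\Big({\kappa\over600}+o(1)\Big)
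{y\log\log y\over(\log y)^{3/2}}.$$
In view of (\ref{buchstab}) it suffices to prove that, for $\theta$ as above,
\begin{equation}\label{rem}
\sum_{d\in\cD(D)}\mu(d)\psi(\theta/d)\ll DL^{-3/2-1/200}.
\end{equation}

Put $t_0=L^{1/300}$, $t_1=L^{1/40}$ and $\ell=3t_0\log^2L$. Discard the
$d\le D/L^3$. Discard also those whose $e^{t_0}$-smooth part exceeds
$\exp(t_0\log^2L)$; by Rankin's trick there are $O(D/L^3)$ of them. Write each
remaining $d$ as $n_0m$, where $n_0=p_1\cdots p_{2J}$ is the longest initial
segment of even length whose primes exceed $e^{t_0}$. The only prime factor of $m$
that can exceed $e^{t_0}$ is $p_{2J+1}$. If it does, then
$p_{2J+1}\le D/(p_1\cdots p_{2J+1})\le L^3\exp(t_0\log^2L)$. Hence
$m\le D/n_0\le e^\ell$.

Next discard the $d$ with $p(n_0)>e^{t_1}$. By Lemma \ref{chains} their number is
at most
$$\sum_{n_0\in{\cal C}(t_1,\ell)}{D\over n_0}\le DL^{-3/2+1/150-1/80+o(1)},$$
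which is acceptable. For the other $d$ write $n_0=n_1rq$, where $q<r$ are the two
least prime factors of $n_0$. Then $q\le e^{t_1}$, and
$r\le qe^\ell\le e^{2t_1}$ by (\ref{pair}). So $n_1\in{\cal C}(t_0,4t_1)$.

Put $n=n_1m$. Then $d=nqr$ and $\mu(d)=\mu(n)$, and $n$ determines $n_1$ and $m$.
The set of pairs $(q,r)$ occurring with a given $n$ is determined by
$$m,\qquad[D/n_1],\qquad[D/(n_1L^3)],\qquad\min(p(n_1),e^{3t_1}).$$
There are fewer than $\exp(L^{1/4})$ possibilities for these data. By Lemma
\ref{chains}, the $n$ that occur satisfy
$\sum1/n\ll\ell t_1^2L^{-3/2}\log^2L$.

Split $n,q,r$ into dyadic ranges and apply Lemma \ref{inverse}. In each non-empty
case $XQQ'\le D$, and there are $O(t_1^2)$ pairs $(Q,Q')$. The total is
$$\ll DL^{-1/8}\ell t_1^4L^{-3/2}\log^2L+DL^{-8}\ll DL^{-3/2-1/50}.$$
This proves (\ref{rem}). \qed

\section{Divisibility by the large primes}\label{large}
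From now on $L=\log y$ and $\Delta=\Delta(y)$, and $A$ is the set of integers in
$(\xi,\xi+y/4]$. We fix a small absolute constant $\eta\le1/30$, to be chosen in
Lemma \ref{net}. In Sections \ref{large}--\ref{exceptional} we assume that $y$ is
large in terms of $\eta$ and that
\begin{equation}\label{dense}
S(\xi,y)\ge G(y).
\end{equation}
For any $\xi$ and $y$, (\ref{buchstab}) and Lemma \ref{calibrate} give
\begin{equation}\label{defect}
\Sigma(\xi,y):=\sum_{d\in\cB(y),\ d|P(y^{3/5})}S(A_d,p(d))
=G(y)-S(\xi,y)+O(yL^{-3/2}).
\end{equation}
So (\ref{dense}) implies
\begin{equation}\label{small}
\Sigma(\xi,y)\ll yL^{-3/2}.
\end{equation}

\begin{Lem}\label{align} There is a reduced fraction $R/c$ satisfying
{\rm(\ref{centre})} such that the primes $p\in\cP$ with $p\nmid R$ and
$y^{1/5}<p\le y^{1/2-\eta}$ have reciprocal sum $o(1)$.
\end{Lem}
\pf Let $p_1,p_2\in\cP$ with $y^{1/5}<p_2\le y^{1/2-\eta}<p_1\le y^{1/2}$. Put
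$\xi'=\xi/p_1p_2$ and $y'=y/p_1p_2$. Then $y'\ge y^\eta$ and $y'^{\,3/5}\le p_2$.
If $d\in\cB(y')$ divides $P(y'^{\,3/5})$, then $p_1p_2d\in\cB(y)$. Consequently
$$\sum_{p_1,p_2}\Sigma(\xi',y')\le\Sigma(\xi,y).$$
If $(\xi',y')$ has no centre, then $\Sigma(\xi',y')\gg y'L^{-3/2}\log L$, by
(\ref{defect}) and Lemma \ref{deficit}. By (\ref{small}) these pairs satisfy
$\sum1/p_1p_2=o(1)$. For every other pair choose a centre $R'/c$ and put
$R=p_1p_2R'$. Then $R/c$ is reduced, as $c<p_2$, and it satisfies (\ref{centre}).

Let $R_1/c_1\ne R_2/c_2$ be two of these fractions. A common divisor of $R_1$ and
$R_2$ divides $R_1c_2-R_2c_1$. By (\ref{centre}) this is a non-zero integer of
absolute value at most $2y\Delta^2$. So there are at most $y^{\eta/2}$ common
divisors. Now consider the pairs with $Z/2<y'\le Z$, where $Z$ is a power of $2$.
Each of their numerators has at least $Z/2\Delta$ divisors up to $Z$. If they gave
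$k=\lceil3\Delta\rceil$ different fractions, we would find at least
$kZ/2\Delta-k^2y^{\eta/2}>Z$ positive integers up to $Z$. Hence there are
$O(L\Delta)$ fractions in all.

It follows that only $O(L^2\Delta^2)$ primes $p_1$ divide the numerators of two
different fractions. The other $p_1$ have reciprocal sum $\gg\eta$. For one of
them, therefore, the $p_2$ giving no centre have reciprocal sum $o(1)$. All
remaining $p_2$ lead to the same fraction, and they divide its numerator. \qed

\section{Divisibility by the small primes and by 4}
Fix $R/c$ as in Lemma \ref{align}, and attach to $n\in A$ the integer $m=cn-R$.
These $m$ fill one reduced class modulo $c$ in an interval $J$ of length $cy/4$,
and $|m|\le2y\Delta$. Let $c_1$ be the product of the primes of $\cP$ dividing
$c$. Put
$$z=2\sqrt y,\qquad\cE=\{p\in\cP:\ p<z,\ p\nmid cR\},\qquad
\sigma=\sum_{p\in\cE}{1\over p}.$$
If $p|R$, then $p|n$ is equivalent to $p|m$. If $p\in\cE$, then $p|n$ means that
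$m$ lies in a certain non-zero class modulo $p$. The condition $(n,c_1)=1$ puts
$m$ into $\varphi(c_1)$ reduced classes modulo $cc_1$.

\begin{Lem}\label{smallp} We have $4|c$ and $\sigma\le2\eta$. Moreover, on the
side of the origin where $|m|\equiv3\pmod4$, the interval $J$ has length at most
$\eta cy/4$.
\end{Lem}
\pf Let $J_0\subset J$ be an interval of length $\eta cy/4$ on one side of the
origin. Let $j$ be $1$, or a prime of $\cE$ with $j\le y^{1/5}$. Suppose that some
of our $m$ in $J_0$ satisfy $|m|\equiv3j\pmod4$. Those with $(n,c_1)=1$ then fill
$\varphi(c_1)$ reduced classes modulo $k={\rm lcm}(4,cc_1)$. Fix one of them.

Let $d=p_1p_2p_3$ run over the products of primes of $\cP$ that divide $R$ and
satisfy
$$y^{0.25}<p_3<y^{0.252}<p_2<y^{0.254}<p_1<y^{0.256}.$$
These $d$ lie in $\cB(y)$, and $\sum1/d\gg1$ by Lemma \ref{align}. Consider the
pairs $(d,g)$ with $jdg=|m|$ for an $m\in J_0$ in the fixed class. The
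corresponding $n$ is divisible by $d$. The only primes of $\cP$ below $p_3$ that
can divide $n$ are those of $\cE\setminus\{j\}$. We sift by these primes up to
$y^{0.252}$.

Let $h<y^{0.26}$ be a squarefree product of such primes. The condition $h|n$ puts
$dg$ into one reduced class modulo $kh$, and this class is $\equiv3\pmod4$. Detect
it by characters. The two characters that are not regular contribute
$X/\varphi(h)$, where by Lemma \ref{G}
$$X={2\over\varphi(k)}\#\{(d,g):\ jdg\in\pm J_0,\ (g,c)=1\}
\gg{\Pi_c|J_0|\over\varphi(k)j\sqrt L}.$$
For the regular characters use Perron's formula on ${\rm Re}\,s=1/2+\epsilon$,
truncated at height $y^2$. The Dirichlet series is
$$T(s,\chi)\Big(\sum{\chi(p_3)\over p_3^s}\Big)
\Big(\sum{\chi(p_1p_2)\over(p_1p_2)^s}\Big).$$
Bound the first factor by Lemma \ref{G}(a). To the other two apply Cauchy's
inequality and the estimate
$\sum_\chi|\sum_{n\le N}a_n\chi(n)|^2\le\varphi(kh)(1+N/h)\sum|a_n|^2$. This gives
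a remainder
$$r_h\ll y^\epsilon\Big({y\over j}\Big)^{1/2}\Big(1+{y^{0.252}\over h}\Big)^{1/2}
\Big({y^{0.51}\over h}\Big)^{1/2}.$$
Hence $\sum_h|r_h|\ll(y/j)^{1/2}y^{0.386}\ll y^{0.99}/j$, which is negligible.

Apply Theorem \ref{lower} with $\alpha=1/2$ and $s=260/252$. Then sum over the
$\varphi(c_1)$ classes, using $\varphi(c_1)\Pi_c/\varphi(k)\ge1/2c$. We obtain a
contribution to $\Sigma(\xi,y)$ of
\begin{equation}\label{contrib}
\gg{\eta y\over j\sqrt L}\prod_{p\in\cE}\Big(1-{1\over p-1}\Big)
\gg{\eta y\over jL}.
\end{equation}

For $j=1$ this contradicts (\ref{small}). So no $J_0$ contains an $m$ with
$|m|\equiv3\pmod4$. This forces $4|c$ and proves the last assertion. On the longer
side of $J$ we may now take for $j$ every prime of $\cE$ up to $y^{1/5}$.
Different $j$ give different pairs $(d,n)$. By (\ref{small}) and (\ref{contrib})
these $j$ have reciprocal sum $O(\eta^{-1}L^{-1/2})$. Together with Lemma
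\ref{align} this gives $\sigma\le-{1\over2}\log(1-2\eta)+o(1)\le2\eta$. \qed

\section{The exceptional primes}\label{exceptional}
Replacing $m$ by $-m$ if necessary, we may assume that $m\equiv1\pmod4$
throughout. Let $a$ be the left endpoint of $J$, and let $J^+=J\cap(0,\infty)$.
Put
$$k=cc_1,\qquad H=\max(0,-a),\qquad Y=\max(0,a)+cy/4.$$
Then $H\le\eta cy/4$, $y\le Y\le2y\Delta$, $|m|\le Y$ and
\begin{equation}\label{phi}
\varphi(c_1)\Pi_c/\varphi(k)=2/c.
\end{equation}
Let $U$ count the $n\in A$ with $(n,c_1)=1$ and $m\in\cG$. By Lemma \ref{G}(b),
\begin{equation}\label{U}
U={4\over c\Pi_c}\int_{J^+}\rho_c(t)dt+O(y^{1/2+\epsilon}).
\end{equation}
A prime $p\in\cE$ removes some of these $n$, but it spares the $n$ with $p|m$. The
next two lemmas measure these effects. Let $U_p$ be the number of $n$ counted by
$U$ that are divisible by $p$.

\begin{Lem}\label{loss} Let $p\in\cE$.\\
{\rm (a)} If $\gamma>0$ is fixed and $p\le y^{1/2-\gamma}$, then
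$U_p\ge0.95\,\kappa y/(p\sqrt L)$ for large $y$.\\
{\rm (b)} If $p\ge y^{2/5}$, then $U_p\gg y/(p\sqrt L)$, with an absolute constant.
\end{Lem}
\pf (a) Lemma \ref{G}(b) gives $U_p=U/(p-1)+O(y^{1/2+\epsilon})$. By (\ref{U}) and
Lemma \ref{G}(c), $U\ge(1-\eta-o(1))\kappa y/\sqrt L$.

(b) Put $k'=kp\le y^{0.51}$. The conditions on $n$ put $m$ into $\varphi(c_1)$
reduced classes $b$ modulo $k'$. Fix one. Let $s=\beta(2)+1$ and
$z_0=y^{1/(100s)}$, and let $g<z_0$ be coprime to $c$. Give the integers
$t\in J^+/g$ with $gt\equiv b\pmod{k'}$ the weight $r_2(t)$, and sift out the
multiples of the primes $q<z_0$, $q\nmid k'$. We have
$${N(k',b\bar g)\over k'^2}={2\over k'}\prod_{q|k'}\Big(1-{\chi_{-4}(q)\over q}\Big),
\qquad1-{N(q,0)\over q^2}=\Big(1-{1\over q}\Big)\Big(1-{\chi_{-4}(q)\over q}\Big).$$
By Theorem \ref{tolev}, the remainders up to level $y^{1/100}$ total
$O(y^{0.37})$. By Theorem \ref{lower} with $\alpha=2$, the $t$ without prime
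factors below $z_0$ have weight
$$\gg{|J^+|\over g\varphi(k')L}\gg y^{0.47}.$$

For such $t$ we have $r_2(t)=O(1)$. If $r_2(t)>0$ and $t$ is squarefree, then
$t\in\cG$. The $t$ divisible by $q^2$ for a prime $z_0\le q\le y^{0.4}$ number
$O(|J^+|/(gk'z_0)+y^{0.4})$. If $q>y^{0.4}$, then there are at most $y^{0.21}$
choices for $t/q^2$. Each confines $q\le y^{0.51}$ to two classes modulo $p$, so
there are $O(y^{0.32})$ such $t$. Both counts are negligible.

Finally, $m=gt$ determines $g$, and $\sum1/g\gg\Pi_c\sqrt L$. Summing over $g$ and
$b$ and using (\ref{phi}), we obtain (b). \qed

Put $\varpi(\lambda)=\lambda^{-1/2}\,{\rm artanh}\sqrt{1-1/(2\lambda)}$ for
$\lambda\ge1/2$, and $\varpi(\lambda)=0$ otherwise. In terms of
$v=\sqrt{1-1/(2\lambda)}$ we have $\varpi=\sqrt{2(1-v^2)}\,{\rm artanh}\,v$. This
increases as long as $v\,{\rm artanh}\,v<1$. So $\varpi$ is continuous and
increases on $[1/2,1]$ from $0$ to
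$$\varpi(1)=\log(1+\sqrt2)=0.881\cdots.$$
The argument depends on this number being less than $1$.

\begin{Lem}\label{gain} Let $Z\le2y\Delta$, and let $J'\subset(0,Z]$ be an
interval with $|J'|\ge Z/\Delta^2$. The number of products $qg\in J'$, with
$q\ge z$ prime, that lie in $\varphi(c_1)$ given reduced classes modulo $k$ is at
most
$$\Big(\varpi\Big({\log Z\over L}\Big)+o(1)\Big){4\kappa|J'|\over c\sqrt L}.$$
\end{Lem}
\pf We may assume $Z\ge z$. Necessarily $g\le Z/z$ and $(g,c)=1$. For given $g$
and a given class, the estimate for $\pi(x;k,b)$ leaves at most
$(1+o(1))|J'|/(g\varphi(k)\log(Z/g))$ primes $q$. By Lemma \ref{G},
$G_c(t)\sim\kappa\Pi_ct/\sqrt{\log t}$ for $t\ge\exp(L^{2/3})$. The smaller $g$
have reciprocal sum $O(L^{1/3})$. Partial summation gives
$$\sum_{g\le Z/z\atop(g,c)=1}{1\over g\log(Z/g)}\le(1+o(1))\kappa\Pi_c
\int_0^{\log Z-L/2}{du\over\sqrt u\,(\log Z-u)}+O(L^{-2/3}).$$
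The integral equals $2\varpi(\log Z/L)/\sqrt L$. Now use (\ref{phi}) and
$\Pi_c\gg1/\log L$. \qed

Let $W$ count the $n\in A$ with $m=qq'g$ for some primes $q,q'\ge z$.

\begin{Lem}\label{net} If $\eta$ is a sufficiently small absolute constant, then
$$S(\xi,y)\le U+0.9\,{4\kappa H\over c\sqrt L}+W.$$
\end{Lem}
\pf Let $A^*$ be the set of $n\in A$ not divisible by any $p\in\cP\setminus\cE$
with $p<z$. It contains the $n$ counted by $S(\xi,y)$ and those counted by $U$.
Let $p,p'\in\cE$, possibly equal. By the upper bound sieve and $\sigma\le1$, the
largest number $\Omega(p,p')$ of elements of $A^*$ in one class modulo $pp'$
satisfies
$$\Omega(p,p')\ll{y\over pp'\sqrt{\log(8y/pp')}}\le{y\over pp'\sqrt{\log(2z/p')}}.$$
Sum over $p'$. Use $\sigma\le2\eta$ for $p'\le y^{1/2-\eta}$, and Chebyshev's
estimate on dyadic intervals for the larger $p'$. This gives
$$\Omega:=\sum_{p,p'\in\cE}\Omega(p,p')\ll\sqrt\eta\,\sigma y/\sqrt L.$$
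By Bonferroni's inequality, at most $U-\sum_{p\in\cE}U_p+\Omega$ of the $n$
counted by $S(\xi,y)$ have $m\in\cG$.

Now let $n\in A^*$ with $m\notin\cG$. The prime factors of $m$ in $\cP$ lie in
$\cE$ or are at least $z$, and at most two are of the latter kind. Counted with
multiplicity, their number is even if $m>0$ and odd if $m<0$. So one of the
following cases occurs, where $q,q'\ge z$ denote primes.
\begin{itemize}
\item[(i)] $pp'|m$ with $p,p'\in\cE$. There are at most $\Omega$ such $n$.
\item[(ii)] $m=pqg$ with $p\in\cE$. By Lemma \ref{gain} with $J'=J^+/p$ and
$Z=Y/p$, the number of these $n$ for given $p$ is
$$U'_p\le\Big(\varpi\Big(1-{\log p\over L}\Big)+o(1)\Big){\kappa y\over p\sqrt L}.$$
\item[(iii)] $m=qq'g$. There are at most $W$ such $n$.
\item[(iv)] $m<0$ and $p|m$ for some $p\in\cE$. These $n$ lie in an interval of
length $\eta y/4$, so there are $O(\eta\sigma y/\sqrt L)$ of them by the upper
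bound sieve.
\item[(v)] $m=-qg$. By Lemma \ref{gain} with $J'=(0,H]$, there are at most
$0.9\cdot4\kappa H/(c\sqrt L)$ such $n$.
\end{itemize}

Since $\varpi(1/2)=0$, Lemma \ref{loss}(b) provides an absolute
$\gamma\in(0,1/10)$ such that $U'_p\le U_p/2$ for $p>y^{1/2-\gamma}$. For the
other $p$ we use Lemma \ref{loss}(a) and $\varpi(1)<0.9$. Thus
$U_p-U'_p\ge C_0y/(p\sqrt L)$ for all $p\in\cE$, with $C_0>0$ absolute. Altogether
$$S(\xi,y)\le U+0.9\,{4\kappa H\over c\sqrt L}+W
-\big(C_0-O(\sqrt\eta)\big){\sigma y\over\sqrt L}.$$
The implied constant is absolute, so the last term can be dropped if $\eta$ is
small. \qed

\section{Comparison of the second order terms}\label{compare}
It remains to compare the progression of the $m$ with the initial one.

\begin{Thm}\label{sieve} For $y\ge1$ and every $\epsilon>0$,
$$G(y)\le\max_\xi S(\xi,y)\le G(y)+O_\epsilon(y^{1/2+\epsilon}).$$
Thus, if one class modulo each prime $p\equiv3\pmod4$, $p<y^{3/5}$, is removed from
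an interval of length $y/4$, then the largest possible number of survivors is
$G(y)+O_\epsilon(y^{1/2+\epsilon})$.
\end{Thm}
\pf By the Chinese remainder theorem, any choice of classes is a translate of the
classes $0$. Removing the $t$ with $p|4t+1$ from the range $0<4t+1\le y$ leaves
exactly $G(y)$ integers. This gives the lower bound.

For the upper bound we may assume that $y$ is large and that (\ref{dense}) holds.
By (\ref{U}) and Lemma \ref{G}(c),
$U\le(4/c)\int_{J^+}\rho(t)dt+O(y^{1/2+\epsilon})$. Also
$\rho(t)\ge0.9\kappa/\sqrt L$ for $t\le Y$. So the term with $H$ in Lemma
\ref{net} is absorbed on extending $J^+$ to the right by $H$. Put $u=Y/y\ge1$.
Since $\rho$ is decreasing,
$${4\over c}\int_{Y-cy/4}^Y\rho(t)dt=\int_0^y\rho\Big(\max(0,a)+{ct\over4}\Big)dt
\le\int_0^y\rho(ut)dt={M(uy)\over u}\le M(y).$$
Hence
$$S(\xi,y)\le{M(uy)\over u}+W+O(y^{1/2+\epsilon}).$$

If $u<4$, then $Y<z^2$ and so $W=0$. Suppose that $u\ge4$. Since
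$\log u\ll\sqrt L$, (\ref{second}) gives
\begin{equation}\label{last}
M(y)-{M(uy)\over u}\gg{y\log u\over L^{3/2}}.
\end{equation}
In $W$ we may take $z\le q\le\sqrt Y$, and we have $g\le u$. Given $q$ and $g$, the
Brun--Titchmarsh inequality modulo $c$ leaves $O(cy/(\varphi(c)qgL))$ primes $q'$.
Here $c/\varphi(c)\ll\log L$, $\sum1/q\ll(\log u)/L$ and
$\sum1/g\ll\sqrt{\log u}$. Thus
$$W\ll y(\log u)^{3/2}L^{-2}\log L,$$
which is of smaller order than (\ref{last}). In both cases
$S(\xi,y)\le M(y)+O(y^{1/2+\epsilon})$, and Lemma \ref{G}(b) completes the proof.
\qed

\begin{Thm}\label{main} Uniformly for $x\ge0$ and $y\ge1$,
$$B(x+y)\le B(x)+B(y)+O(y^{2/3}).$$
\end{Thm}
\pf Write a sum of two squares $n\in(x,x+y]$ as $n=ln'$ with $l=2^iv^2$. Here $v$
is composed of primes of $\cP$ below $y^{3/5}$, and $n'$ is odd and coprime to
$P(y^{3/5})$. Then $n'\equiv1\pmod4$.

For given $l\le y$, write $n'=4t+1$ and apply Theorem \ref{sieve} with $y/l$ in
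place of $y$. It shows that there are at most $G(y/l)+O((y/l)^{3/5})$ such $n$. The
sum of $l^{-3/5}$ converges. The products $lg$ are distinct sums of two squares, so
$\sum_lG(y/l)\le B(y)$.

If $l>y$, then $2^i>y^{1/3}$ or $v>y^{1/3}$. The first case accounts for
$O(y^{2/3})$ integers $n$. In the second, $v$ has a divisor $h$ with
$y^{1/3}<h\le y^{2/3}$, since its prime factors are below $y^{3/5}$. This case
accounts for at most $\sum_h(y/h^2+1)\ll y^{2/3}$ integers. \qed

\begin{Cor} The function $\max_{x\ge0}(B(x+y)-B(x))$ has the asymptotic expansion
{\rm(\ref{landau})}. In particular, the inequality
$$B(x+y)-B(x)\le{Ky\over\sqrt{\log y}}\Big(1+{C\over\log y}\Big)$$
holds for all $x\ge0$ and all large $y$ if $C>C_2=0.5819\cdots$, and it fails if
$C<C_2$.
\end{Cor}
Remark. Some error term is needed in (\ref{result}), as $B(10)-B(7)=3$ while
$B(3)=2$. We do not claim that the exponent $2/3$ is best possible. It arises only
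from the integers with a large factor $l$ in the last proof.

\end{document}
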